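\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}_K}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\fo}{f_\rho}
\newcommand{\hs}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}

\title[Optimal rates for parallelized spectral algorithms]{A Short Proof of Optimal Rates for Parallelized Spectral Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Blanchard and M\"ucke on distributed kernel learning. If a sample of size $n$ is split into at most $n^\alpha$ blocks, with $\alpha$ below an explicit threshold, then the average of the spectrally regularized local estimators converges at the minimax rate. We obtain the whole theorem: every smoothness, every norm between the RKHS norm and the $L^2$ norm, every moment of the error, and the exact scaling in the noise level and the source radius. The proof consists of one elementary operator inequality and Rosenthal's inequality. It needs no exponential concentration, no Cordes inequality and no separate argument for high smoothness.
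\end{abstract}

\maketitle

\section{Introduction}

A kernel method becomes much cheaper if one cuts the data into blocks, runs the method on each block and averages the outputs. The statistical question is how many blocks one can afford. For kernel ridge regression this was studied in \cite{ZDW} under conditions on the eigenfunctions of the kernel, and in \cite{LGZ} without such conditions. General spectral regularization methods were treated in \cite{BM}, \cite{GLZ} and \cite{LC}.

This note is about the theorem of Blanchard and M\"ucke \cite{BM}. One observes
\[
Y_i=\fo(X_i)+\eps_i\,,\qquad i=1,\dots,n\,,
\]
with i.i.d.\ design and centered noise of variance at most $\sigma^2$. The target $\fo$ lies in a reproducing kernel Hilbert space $\h$ and satisfies a source condition with exponent $r>0$ and radius $R$. The eigenvalues of the normalized covariance operator $\bar T$ decay at least like $j^{-b}$, with $b>1$. Let $\bar f_D^{\lam_n}$ be the average of $m$ local estimators, each regularized at the level $\lam_n$ suited to the full sample. The theorem says that for $s\in[0,\frac12]$ and in $p$-th moment,
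\[
\big\|\bar T^s(\fo-\bar f_D^{\lam_n})\big\|_{\h}\lesssim R\Big(\frac{\sigma^2}{R^2n}\Big)^{\frac{b(r+s)}{2br+b+1}}
\qquad\text{if}\quad m\le n^\alpha,\quad \alpha<\frac{2b\min\{r,1\}}{2br+b+1}\,.
\]

We keep the usual splitting into approximation and sample error and shorten the treatment of both. The difficulty in the approximation error is that the source condition involves powers of the population operator, while the filter acts on the empirical one. We write the quotient of the two regularized powers as a matrix between the two eigenbases. Its comparison with the identity then reduces to a scalar bound on $|t^u-1|$, which holds for all exponents $u\ge0$. For the sample error we condition on the whole design and regard the error as a single sum of $n$ independent vectors. The number of blocks then drops out of the bound.

Several ingredients have predecessors. The closest are the second order decomposition of \cite{LGZ,GLZ} and a Hilbert--Schmidt estimate for sublinear functions in \cite{BMM}. Section~\ref{se:discussion} says what we take from each. The proofs rely on none of these papers.

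Section~\ref{se:notation} fixes the setting and Section~\ref{se:main} states the results. Section~\ref{se:discussion} compares the argument with earlier ones, and Section~\ref{se:proofs} contains the proofs. The appendix proves Rosenthal's inequality for completeness.

\section{Notation, statistical model and distributed algorithm}
\label{se:notation}

The setting is that of \cite{BM}. We write $\|\cdot\|$ for the norm of a vector or the operator norm, and $\|\cdot\|_\hs$ for the Hilbert--Schmidt norm. For a random vector $Z$ we put $\|Z\|_{L^p}=(\E\|Z\|^p)^{1/p}$. Finally, $u_+=\max\{u,0\}$.

\subsection{Kernel-induced operators}
Let $K$ be a measurable positive semidefinite kernel on $\X$ with $K(x,x)\le\kappa^2$ and separable reproducing kernel Hilbert space $\h$. Put $k_x=\kappa^{-1}K(x,\cdot)$, so that $\|k_x\|\le1$ and $f(x)=\kappa\langle f,k_x\rangle$ for $f\in\h$. With $f\otimes g=\langle g,\cdot\rangle f$ and $X$ drawn from the design distribution $\nu$, define
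\[
\bar T=\E[k_X\otimes k_X]\,.
\]
This operator is positive, with trace at most $1$. Its nonzero eigenvalues are $\mu_1\ge\mu_2\ge\cdots$. The norm $\|\bar T^sf\|$ is the norm of $\h$ for $s=0$, and is $\kappa^{-1}\|f\|_{L^2(\nu)}$ for $s=\frac12$.

\subsection{Noise assumption and prior classes}
Fix $r>0$, $b>1$, $\beta>0$ and $p\ge1$. For $\sigma,M,R>0$, let $\M_{\sigma,M,R}$ be the class of distributions $\rho$ of $(X,Y)$ such that $\E[Y|X]=\fo(X)$,
\begin{equation}\label{eq:prior}
\fo=\bar T^rh\ \text{ for some }\|h\|\le R\,,\qquad \mu_j\le\beta j^{-b}\ \text{ for all }j\,,
\end{equation}
and the noise $\eps=Y-\fo(X)$ satisfies almost surely
\begin{equation}\label{eq:noise}
\E[\eps^2|X]\le\sigma^2\qquad\text{and, if }p>2\,,\qquad \E[|\eps|^p|X]\le M^p\,.
\end{equation}

The arXiv text of \cite{BM} displays only the variance bound. However, its models are indexed by $M$, and its proof quotes a deviation bound from \cite{BM18} that rests on the Bernstein condition $\E[|\eps|^k|X]\le\frac12k!\,\sigma^2M^{k-2}$ for all integers $k\ge2$. That condition implies \eqref{eq:noise} with the same $\sigma$ and another $M$. Since Corollary~\ref{cor:main} is uniform in $M$, it covers the Bernstein classes.

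For $p>2$ a variance bound alone cannot suffice. If $\X$ is one point, ridge regression returns a multiple of the mean of the $Y_i$, and this has a $p$-th moment only if the noise does.

\subsection{Regularization}
Let $g_\lam:[0,1]\to\R$, $0<\lam\le1$, be Borel functions, with residuals $r_\lam(t)=1-tg_\lam(t)$. They form a \emph{regularization function} of \emph{qualification} at least $q$ if, for some $\gamma\ge1$ and all $t,\lam\in(0,1]$,
\[
|g_\lam(t)|\le\gamma/\lam\,,\qquad |tg_\lam(t)|\le\gamma\,,\qquad |r_\lam(t)|\le\gamma\,,\qquad t^q|r_\lam(t)|\le\gamma\lam^q\,.
\]
Tikhonov regularization, gradient descent and spectral cut-off are examples. The value $g_\lam(0)$ does not affect the estimators below, and we take it to be $0$. We use these conditions only through their consequences
\begin{equation}\label{eq:filter}
(1+t/\lam)\,|g_\lam(t)|\le2\gamma/\lam\,,\qquad (1+t/\lam)^q\,|r_\lam(t)|\le2^q\gamma\,,\qquad 0\le t\le1\,.
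\end{equation}

\subsection{Distributed learning algorithm}
Let $D=(X_i,Y_i)_{i\le n}$ be an i.i.d.\ sample from $\rho$. Partition $\{1,\dots,n\}$ into fixed blocks $I_1,\dots,I_m$ of size $N=n/m$. The local covariance operators, the local estimators and their average are
\[
\bar T_j=\frac1N\sum_{i\in I_j}k_{X_i}\otimes k_{X_i}\,,\qquad
f^\lam_{D_j}=g_\lam(\bar T_j)\,\frac1{\kappa N}\sum_{i\in I_j}Y_ik_{X_i}\,,\qquad
\bar f^\lam_D=\frac1m\sum_{j=1}^mf^\lam_{D_j}\,.
\]
For $m=1$ this is the single machine estimator $f_D^\lam$.

\section{Main Results}
\label{se:main}

Let $s\in[0,\frac12]$ and let the qualification satisfy $q\ge r+s$. The regularization parameter and the target rate are
\[
\lam_n=\min\Big\{\Big(\frac{\sigma^2}{R^2n}\Big)^{\frac{b}{2br+b+1}},1\Big\}\,,\qquad
a_n=R\Big(\frac{\sigma^2}{R^2n}\Big)^{\frac{b(r+s)}{2br+b+1}}\,.
\]
Let $\tilde f_D^\lam=\frac1m\sum_jg_\lam(\bar T_j)\bar T_j\fo$ be the output of the algorithm on noiseless data. Then
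\begin{equation}\label{eq:decomp}
\fo-\tilde f_D^\lam=\frac1m\sum_{j=1}^mr_\lam(\bar T_j)\fo\,,\qquad
\bar f_D^\lam-\tilde f_D^\lam=\frac1{\kappa n}\sum_{j=1}^m\sum_{i\in I_j}\eps_i\,g_\lam(\bar T_j)k_{X_i}\,.
\end{equation}
These are the approximation error and the sample error. In the next two theorems $n\ge\sigma^2/R^2$ and $\rho\in\M_{\sigma,M,R}$. The constant $C$ depends only on $\kappa,\gamma,q,r,s,b,\beta$ and $p$.

\begin{theo}[Approximation Error]\label{th:approx}
If $m\le(\sigma/R)^2\lam_n^{-2\min\{r,1\}}$, then
\[
\big\|\bar T^s(\fo-\tilde f_D^{\lam_n})\big\|_{L^p}\le Ca_n\,.
\]
\end{theo}

\begin{theo}[Sample Error]\label{th:sample}
If $m\le(\sigma/R)^2\lam_n^{-2r}$, then
\[
\big\|\bar T^s(\bar f_D^{\lam_n}-\tilde f_D^{\lam_n})\big\|_{L^p}\le Ca_n\Big(1+\frac M\sigma\,(n\lam_n)^{\frac1p-\frac12}\Big)\,,
\]
where the term containing $M$ is omitted if $p\le2$.
\end{theo}

\begin{cor}[The theorem of \cite{BM}]\label{cor:main}
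Suppose that $m=m_n$ satisfies
\begin{equation}\label{eq:alpha}
m\le n^\alpha\,,\qquad \alpha<\frac{2b\min\{r,1\}}{2br+b+1}\,.
\end{equation}
Then
\[
\sup_{\sigma,M,R>0}\ \limsup_{n\to\infty}\ \sup_{\rho\in\M_{\sigma,M,R}}
\frac{\big\|\bar T^s(\fo-\bar f_D^{\lam_n})\big\|_{L^p}}{a_n}<\infty\,.
\]
The same holds with $\fo-\bar f_D^{\lam_n}$ replaced by $\fo-\tilde f_D^{\lam_n}$ or by $f_D^{\lam_n}-\bar f_D^{\lam_n}$. For the sample error $\bar f_D^{\lam_n}-\tilde f_D^{\lam_n}$ it holds whenever $\alpha<2br/(2br+b+1)$.
\end{cor}

This contains all five statements of \cite[Section~3]{BM}, including the single machine case. Corollary~3.3 there is stated with $\min\{2br,b+1\}$ in the numerator of the threshold. That range is contained in \eqref{eq:alpha}, because $b+1<2b$.

\section{Discussion}
\label{se:discussion}

\noindent{\bf Minimax optimality:}
The optimality of the rate $a_n$ is established in \cite{BM18}. Like \cite{BM}, this note proves upper bounds only.

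\medskip\noindent{\bf Comparison with the original proof:}
The proof in \cite{BM} imports a high probability bound on $\|(\bar T_j+\lam)^{-1}(\bar T+\lam)\|$, two further deviation bounds of Bernstein type, and the Cordes inequality for fractional powers. For $r>1$ it splits $r$ into integer and fractional parts, expands the integer power in a telescoping sum, and bounds the terms with two more lemmas. It then integrates the tail bounds and applies Rosenthal's inequality across the blocks.

Here Lemma~\ref{lem:powers} does all the operator theory, and Rosenthal's inequality does all the probability. Each of the two errors is bounded by a single factorization. As by-products, the bounds hold for finite $n$, and the noise needs only $\max\{2,p\}$ moments.

\medskip\noindent{\bf Origin of the ingredients:}
The splitting \eqref{eq:decomp} and the use of Rosenthal's inequality for this problem come from \cite{BM}. The bound on the effective dimension is that of \cite{CDV}. The identity that opens the proof of Lemma~\ref{lem:powers} is the second order decomposition of \cite{LGZ,GLZ}.

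Computing a Hilbert--Schmidt norm in two eigenbases is the elementary case of the theory of double operator integrals \cite{BS}. Blanchard, Math\'e and M\"ucke \cite[Appendix~A, Lemma~2]{BMM} have a Hilbert--Schmidt perturbation estimate for nondecreasing sublinear functions, which covers the case $u\le1$ of \eqref{eq:schur}. Our observation is that the same computation works for $u>1$, at the price of a factor $u\|B\|^{u-1}$. This factor produces exactly the term $\min\{r,1\}$ in \eqref{eq:alpha}, so high smoothness needs no further argument.

Conditioning on the design is standard for $p=2$; see for example \cite{MR}. For ridge regression on one machine, \cite{MMMG} shows that finitely many noise moments give optimal rates.

\medskip\noindent{\bf Comparison with other results:}
Elementary leave-one-out arguments are known for ridge regression \cite{MR} and for its distributed versions \cite{SW}. They use the special form of the ridge estimator and concern the mean squared prediction error. For that error ($p=2$, $s=\frac12$) and general filters, Lin and Cevher \cite{LC} also treat targets outside $\h$, and for $r\le\frac12$ they obtain the larger range $\alpha<(2br+1)/(2br+b+1)$. We do not recover these extensions, which are not part of the theorem of \cite{BM}.

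\section{Proofs}
\label{se:proofs}

The letter $C$ denotes constants as in Section~\ref{se:main}, which may vary between occurrences. In Lemma~\ref{lem:moments} they may also depend on the exponents $k$ and $u$. They never depend on $n,m,\sigma,M,R$ or $\rho$.

\subsection{Preliminaries}
We use Rosenthal's inequality (Proposition~\ref{prop:rosenthal}): for $k\ge2$ and independent centered random vectors $\xi_i$ in a separable Hilbert space,
\begin{equation}\label{eq:rosenthal}
\Big\|\sum_i\xi_i\Big\|_{L^k}\le C_k\Big[\Big(\sum_i\E\|\xi_i\|^2\Big)^{1/2}+\Big(\sum_i\E\|\xi_i\|^k\Big)^{1/k}\Big]\,.
\end{equation}
The other tool is deterministic.

\begin{lem}\label{lem:powers}
Let $A,B\ge I$ be bounded self-adjoint operators, each with an orthonormal basis of eigenvectors, and let $\Psi=\|B^{-1/2}(B-A)\|_\hs<\infty$. Then for every $u\ge0$,
\[
\|A^{-u}B^u\|\le1+c_u(\Psi+\Psi^2)\,,\qquad c_u=\max\{1,u\}\,\|B\|^{(u-1)_+}\,.
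\]
\end{lem}

\begin{proof}
Put $\Delta=B-A$. Since $A^{-1}=B^{-1}+A^{-1}\Delta B^{-1}$, we have
\[
A^{-1}B-I=A^{-1}\Delta=B^{-1/2}(B^{-1/2}\Delta)+A^{-1}(B^{-1/2}\Delta)^*(B^{-1/2}\Delta)\,,
\]
and so $\|A^{-1}B-I\|_\hs\le\Psi+\Psi^2$.

Now take orthonormal bases with $Ae_i=\tau_ie_i$ and $Be'_l=\tau'_le'_l$. The ratios $t_{il}=\tau'_l/\tau_i$ lie in $(0,\|B\|]$, and
\[
\langle e_i,(A^{-u}B^u-I)e'_l\rangle=(t_{il}^u-1)\langle e_i,e'_l\rangle\,.
\]
On this interval $|t^u-1|\le c_u|t-1|$. Indeed, for $u\le1$ the number $t^u$ lies between $1$ and $t$, and for $u>1$ this is the mean value theorem. Summing the squares of the entries over $i$ and $l$ gives
\begin{equation}\label{eq:schur}
\|A^{-u}B^u-I\|_\hs\le c_u\|A^{-1}B-I\|_\hs\,.
\end{equation}
The claim follows, as the Hilbert--Schmidt norm dominates the operator norm.
\end{proof}

From now on $n\ge\sigma^2/R^2$ and $\lam=\lam_n$. Thus $\lam^{2r+1+1/b}=\sigma^2/(R^2n)$ and $a_n=R\lam^{r+s}$. With $v=\lam^{1-1/b}$ this gives
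\begin{equation}\label{eq:balance}
\sigma\sqrt{v/n}=R\lam^{r+1}\,,\qquad \delta:=\lam^{-1}\sqrt{v/N}=(R/\sigma)\sqrt m\,\lam^r\,.
\end{equation}
So the hypothesis of Theorem~\ref{th:approx} reads $\delta\le\lam^{(r-1)_+}$, and that of Theorem~\ref{th:sample} reads $\delta\le1$. Define
\begin{gather*}
A_j=I+\bar T_j/\lam\,,\qquad B=I+\bar T/\lam\,,\qquad \Phi_{u,j}=\|A_j^{-u}B^u\|=\|B^uA_j^{-u}\|\,,\\
w(x)=\|B^{-1/2}k_x\|^2\le1\,,\qquad W_j=\frac1N\sum_{i\in I_j}w(X_i)\,.
\end{gather*}
Note that $\|B\|\le2/\lam$ and $\|\bar T^uB^{-u}\|\le\lam^u$ for $u\ge0$.

\begin{lem}\label{lem:moments}
If $\delta\le1$, then for all $k\ge1$, $u\ge0$ and $j\le m$,
\[
\|W_j\|_{L^k}\le Cv\,,\qquad \|\Phi_{u,j}\|_{L^k}\le C\big(1+\lam^{-(u-1)_+}\delta\big)\,.
\]
\end{lem}

\begin{proof}
We may assume $k\ge2$. From $\delta\le1$ we get $Nv\ge(v/\lam)^2\ge1$. By \eqref{eq:prior},
\[
\E\,w(X)=\tr(B^{-1}\bar T)=\sum_l\frac{\lam\mu_l}{\lam+\mu_l}\le\int_0^\infty\min\{\lam,\beta t^{-b}\}\,dt=\frac{b\,\beta^{1/b}}{b-1}\,v\,.
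\]
Let $Z$ be a measurable map from $\X$ to a separable Hilbert space with $\|Z(x)\|^2\le w(x)$. The vector $Z(X)-\E Z(X)$ has norm at most $2$, so its second and $k$-th moments are both at most $Cv$. Hence \eqref{eq:rosenthal} gives
\begin{equation}\label{eq:mean}
\Big\|\frac1N\sum_{i\in I_j}Z(X_i)-\E Z(X)\Big\|_{L^k}\le\frac CN\big[(Nv)^{1/2}+(Nv)^{1/k}\big]\le C\sqrt{v/N}\,.
\end{equation}

The choice $Z=w$ proves the first claim, because $\sqrt{v/N}\le v$. Next choose $Z(x)=(B^{-1/2}k_x)\otimes k_x$, in the space of Hilbert--Schmidt operators. The centered mean in \eqref{eq:mean} is then $\lam B^{-1/2}(A_j-B)$. Thus $\Psi_j=\|B^{-1/2}(B-A_j)\|_\hs$ satisfies $\|\Psi_j\|_{L^k}\le C\delta$ for every $k$, and therefore $\|\Psi_j+\Psi_j^2\|_{L^k}\le C\delta$. Since $\bar T$ and $\bar T_j$ are compact, Lemma~\ref{lem:powers} applies and yields the second claim.
\end{proof}

\subsection{Approximation Error Bound}

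\begin{proof}[Proof of Theorem~\ref{th:approx}]
As $A_j$ commutes with $r_\lam(\bar T_j)$, we can write
\[
\bar T^sr_\lam(\bar T_j)\fo=(\bar T^sB^{-s})\,(B^sA_j^{-s})\,\big(A_j^{r+s}r_\lam(\bar T_j)\big)\,(A_j^{-r}B^r)\,(B^{-r}\bar T^r)\,h\,.
\]
The middle factor has norm at most $2^q\gamma$, by \eqref{eq:filter} and $r+s\le q$. Hence
\[
\|\bar T^sr_\lam(\bar T_j)\fo\|\le CR\lam^{r+s}\,\Phi_{s,j}\Phi_{r,j}\,.
\]
Since $\delta\le\lam^{(r-1)_+}\le1$, Lemma~\ref{lem:moments} bounds $\Phi_{s,j}$ and $\Phi_{r,j}$ in $L^{2p}$ by a constant. By the Cauchy--Schwarz inequality, $\|\bar T^sr_\lam(\bar T_j)\fo\|_{L^p}\le Ca_n$. Now average over $j$ in \eqref{eq:decomp}.
\end{proof}

\subsection{Sample Error Bound}

\begin{proof}[Proof of Theorem~\ref{th:sample}]
For $p\le2$ it suffices to treat $p=2$, where the last inequality of \eqref{eq:noise} holds with $M=\sigma$. So let $p\ge2$. By \eqref{eq:decomp}, the vector to be bounded is $(\kappa n)^{-1}\sum_i\eps_i\zeta_i$, where for $i\in I_j$
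\[
\zeta_i=\bar T^sg_\lam(\bar T_j)k_{X_i}
=(\bar T^sB^{-s})\,(B^sA_j^{-s})\,\big(A_j^{s+1/2}g_\lam(\bar T_j)\big)\,(A_j^{-1/2}B^{1/2})\,B^{-1/2}k_{X_i}\,.
\]
Put $G_j=\Phi_{s,j}\Phi_{1/2,j}$. By \eqref{eq:filter} and $s\le\frac12$, we have $\|\zeta_i\|\le C\lam^{s-1}G_j\,w(X_i)^{1/2}$. As $w\le1$, it follows for $k\in\{2,p\}$ that
\[
S_k:=\sum_{i=1}^n\|\zeta_i\|^k\le C\lam^{(s-1)k}\,N\sum_{j=1}^mG_j^kW_j\,.
\]
Lemma~\ref{lem:moments} and H\"older's inequality give $\|G_j^kW_j\|_{L^{p/k}}\le Cv$. The triangle inequality in $L^{p/k}$ and $Nm=n$ then give
\begin{equation}\label{eq:Sk}
\|S_k^{1/k}\|_{L^p}=\|S_k\|_{L^{p/k}}^{1/k}\le C\lam^{s-1}(nv)^{1/k}\,.
\end{equation}

Given $X_1,\dots,X_n$, the $\zeta_i$ are fixed and the $\eps_i$ are independent and centered. So \eqref{eq:rosenthal} and \eqref{eq:noise} yield
\[
\E\Big[\Big\|\sum_i\eps_i\zeta_i\Big\|^p\,\Big|\,X_1,\dots,X_n\Big]^{1/p}\le C\big(\sigma S_2^{1/2}+MS_p^{1/p}\big)\,.
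\]
Taking the $L^p$ norm over the design and using \eqref{eq:Sk}, we obtain
\[
\big\|\bar T^s(\bar f_D^\lam-\tilde f_D^\lam)\big\|_{L^p}\le C\lam^{s-1}\sigma\sqrt{v/n}\,\Big(1+\frac M\sigma(nv)^{\frac1p-\frac12}\Big)\,.
\]
By \eqref{eq:balance} we have $\lam^{s-1}\sigma\sqrt{v/n}=a_n$. Since $v\ge\lam$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Fix $\sigma,M,R$. For large $n$, the number $\lam_n^{-1}$ is a constant multiple of $n^{b/(2br+b+1)}$. Hence the hypothesis of Theorem~\ref{th:approx} holds eventually under \eqref{eq:alpha}, and that of Theorem~\ref{th:sample} holds eventually if $\alpha<2br/(2br+b+1)$. Moreover $n\lam_n\to\infty$, so for $p>2$ the term containing $M$ tends to $0$.

Each of the two errors, divided by $a_n$ and maximized over $\rho$, therefore has upper limit at most $C$, whatever $\sigma,M,R$ are. The triangle inequality gives the claim for $\fo-\bar f_D^{\lam_n}$. Combining it with its special case $m=1$ gives the claim for $f_D^{\lam_n}-\bar f_D^{\lam_n}$.
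\end{proof}

\appendix
\section{Rosenthal's inequality}

The inequality is due to Rosenthal \cite{Ros} for real variables; see \cite{Pin} for vector-valued versions. We recall the standard argument in Hilbert space.

\begin{prop}\label{prop:rosenthal}
Let $k\ge2$, and let $\xi_1,\dots,\xi_n$ be independent centered random vectors with finite $k$-th moments in a real separable Hilbert space. Then \eqref{eq:rosenthal} holds with a constant depending only on $k$.
\end{prop}

\begin{proof}
The second derivative of $t\mapsto\|x+ty\|^k$ is at most $k(k-1)\|x+ty\|^{k-2}\|y\|^2$. By Taylor's formula, there is $c=c(k)$ such that
\[
\|x+y\|^k\le\|x\|^k+k\|x\|^{k-2}\langle x,y\rangle+c\big(\|x\|^{k-2}\|y\|^2+\|y\|^k\big)\,.
\]
Let $U_i=\xi_1+\dots+\xi_i$, $U_0=0$ and $z=\|U_n\|_{L^k}$. Take $x=U_{i-1}$ and $y=\xi_i$, and take expectations. The linear term vanishes by independence, and $\E\|U_{i-1}\|^{k-2}\le z^{k-2}$ by Jensen's inequality. Summing over $i$ gives
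\[
z^k\le c\Big(z^{k-2}\sum_i\E\|\xi_i\|^2+\sum_i\E\|\xi_i\|^k\Big)\,.
\]
Hence $z^2\le2c\sum_i\E\|\xi_i\|^2$ or $z^k\le2c\sum_i\E\|\xi_i\|^k$.
\end{proof}

\end{document}
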